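\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\csi}{\mathrm{csi}}

\begin{document}

\title{Counting Segments in Statistical Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ascending model is the toric variety parametrized by the maximal chains of a graded poset. Sturmfels and Welker found a Gr\"obner basis for its ideal by means of iterated toric fiber products. We give a short direct proof of their theorem. Monomials are ordered by how often they contain each saturated chain, and the first chain on which two monomials disagree produces the required reduction. The same argument yields the quadratic Gr\"obner basis of the Csisz\'ar model.
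\end{abstract}

\maketitle

\section{Introduction}

A ranking of finitely many items can be recorded as a maximal chain in a graded poset $Q$, such as the lattice of all sets of items. The \emph{ascending model} gives each element of $Q$ a parameter and weights a ranking by the product of the parameters along its chain. The relations among these weights form a toric ideal $I_\asc$. Its binomial generators are the Markov moves needed for sampling by the method of Diaconis and Sturmfels \cite{DS}.

The central structural result of Sturmfels and Welker's study of ranking models \cite{SW} is their Theorem 5.3. It says that $I_\asc$ has a Gr\"obner basis made of quadrics and of binomials supported on cycles between two consecutive ranks of $Q$. Their proof is an induction on the rank. It starts from the universal Gr\"obner basis of a bipartite graph \cite{OH,Vil}, adds one rank at a time by Sullivant's theorem on toric fiber products \cite{Sul}, and checks case by case that the lifted binomials keep their form. The aim of this note is to prove the theorem without the induction, the lifting, or either of the two quoted results. We write down one term order and verify the definition of a Gr\"obner basis.

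We know of no other proof of the general theorem, but several works come close to it. Shibuta \cite{Shi} extended the lifting method to contraction ideals. Gasanova and Nicklasson \cite{GN} studied the same ring for distributive lattices under the name \emph{chain algebra}. They obtained squarefree initial ideals from the theory of perfect graphs, and a quadratic Gr\"obner basis in the planar case. Lu \cite{Lu} derived normality and the inequalities of the model polytope, for all graded posets, from the marriage theorem.

The moves that we use are known. The quadratic ones occur in Csisz\'ar's work \cite{Csi} and are the \emph{crossing path swappings} of Takemura and Hara \cite{TH}. The cyclic ones are special cases of the binomials in \cite{SW}, and they serve in \cite{GN} to produce minimal generators. Splitting a difference of two edge sets into alternating cycles is the classical argument for bipartite graphs, and pulling back an order along a monomial map is a device also used in \cite{Sul}. Our contribution is to pull back from \emph{all} saturated chains at once. This treats every rank, and both kinds of move, in a single step.

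\smallskip

Section 2 shows the idea in two small cases. Section 3 defines the moves and the term order. The theorem is stated and proved in Section 4, and Section 5 draws the consequences for the Csisz\'ar model.

\section{Tail Exchanges: Two Small Examples}

Let $Q$ be a Boolean lattice. We abbreviate the set $\{1,3\}$ by $13$, and we index a maximal chain by the order in which it collects the items.

\begin{Example}
For three items, $I_\asc$ contains the cubic
$$ p_{123}\,p_{312}\,p_{231} \,-\, p_{132}\,p_{321}\,p_{213}. $$
Its two monomials visit every subset equally often, but they use different cover relations. The first has $1<12$, $3<13$, $2<23$ where the second has $1<13$, $3<23$, $2<12$. These six covers form a hexagon. To pass from the first monomial to the second, cut the three chains above rank $1$ and shift their tails around the hexagon. \qed
\end{Example}

\begin{Example}
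For four items, $I_\asc$ contains the quadric
$$ p_{1234}\,p_{2143} \,-\, p_{1243}\,p_{2134}. $$
Now the monomials agree on covers as well. It takes a chain with three elements, such as $1<12<124$, to tell them apart. No cycle is needed here: the two rankings meet in $12$, and they can trade their tails there. \qed
\end{Example}

In general, too, a shortest saturated chain that distinguishes two monomials tells us which tails to exchange.

\section{Segments: Definitions and the Term Order}

Fix a field $\KK$ and a finite poset $Q$ whose maximal chains all have $n+1 \geq 2$ elements. Let $Q_i$ be the set of elements of rank $i$, and let $\KK[p]$ be the polynomial ring with one unknown $p_\pi$ for each maximal chain $\pi$. The ideal $I_\asc$ is the kernel of the map $p_\pi \mapsto \prod_{a \in \pi} t_a$.

A \emph{segment} is a nonempty chain whose elements have consecutive ranks. We write segments as words, from bottom to top. For a monomial $u = p_{\pi_1}\cdots p_{\pi_m}$ and a segment $\delta$ we set
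$$ u(\delta) \,=\, \#\{\, j \,:\, \delta \subseteq \pi_j \,\}. $$
Thus $u - v \in I_\asc$ if and only if $u(a) = v(a)$ for all $a \in Q$. Sorting the chains through $\delta$ by their next or their previous element gives
\begin{equation}\label{eq:sum}
 u(\delta) \,=\, \sum_b u(\delta b) \qquad \text{and} \qquad u(\delta) \,=\, \sum_a u(a \delta).
\end{equation}
The sums run over all one-element extensions of $\delta$ to a segment. The first identity holds when $\delta$ ends below rank $n$, and the second when $\delta$ starts above rank $0$.

\smallskip
\noindent\textsf{The term order.}
List all segments in any order in which shorter ones precede longer ones. Declare $u \succ v$ if $\deg u > \deg v$, or if the degrees are equal and
$$ u(\gamma) < v(\gamma) \quad \text{for the first segment $\gamma$ with $u(\gamma) \neq v(\gamma)$.} $$
This order is total, because each maximal chain $\pi$ is a segment and $u(\pi)$ is the exponent of $p_\pi$ in $u$. It respects multiplication, because the counts are additive. So it is a term order.

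\smallskip
\noindent\textsf{The moves.}
Let $\mu$ be a segment or the empty word, let $s \geq 2$, and read indices modulo $s$. Consider maximal chains $\pi_j = \alpha_j \mu \beta_j$ for $j = 1,\ldots,s$, where $\alpha_j$ ends in $a_j$ and $\beta_j$ begins with $b_j$. Suppose that the $a_j$ are distinct elements of one rank, that the $b_j$ are distinct, and that one of the following holds:
\begin{itemize}
\item[(a)] $\mu$ is nonempty and $s=2$;
\item[(b)] $\mu$ is empty and $a_j < b_{j+1}$ for all $j$.
\end{itemize}
Then each $\bar\pi_j = \alpha_j \mu \beta_{j+1}$ is a maximal chain, and we call
\begin{equation}\label{eq:move}
 p_{\pi_1} \cdots p_{\pi_s} \,-\, p_{\bar\pi_1} \cdots p_{\bar\pi_s}
\end{equation}
a \emph{tail exchange}. It lies in $I_\asc$, and both of its monomials are squarefree.

We shall use the usual criterion for toric ideals.

\begin{Lemma}\label{lem:crit}
Let $I \subset \KK[p]$ be the kernel of a monomial map. A finite set $\mathcal{G} \subset I$ is a Gr\"obner basis if, whenever $u \succ v$ are monomials with $u-v \in I$, the leading monomial of some element of $\mathcal{G}$ divides $u$.
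\end{Lemma}

\begin{proof}
Let $u$ be the leading monomial of a nonzero $f \in I$. The image of $u$ must cancel in the image of $f$, so another monomial $v$ of $f$ has the same image. Then $u \succ v$ and $u - v \in I$.
\end{proof}

\section{The Ascending Model}

The first assertion below is \cite[Theorem 5.3]{SW}, with the indices renamed. The second sharpens it by naming a term order and a subset of the binomials that suffices.

\begin{Theorem}\label{thm:main}
The following two families together form a Gr\"obner basis of $I_\asc$.
\begin{itemize}
\item[(i)] The quadrics $p_{\pi_1}p_{\pi_2} - p_{\bar\pi_1}p_{\bar\pi_2}$ on four distinct maximal chains with at least three elements, where $\pi_1 \cup \pi_2 = \bar\pi_1 \cup \bar\pi_2$ as multisets and $\pi_1 \cap \pi_2 = \bar\pi_1 \cap \bar\pi_2 \neq \emptyset$.
\item[(ii)] The binomials $p_{\pi_1}\cdots p_{\pi_s} - p_{\bar\pi_1} \cdots p_{\bar\pi_s}$ attached to the cycles
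$$ b_1 > a_1 < b_2 > a_2 < \cdots < b_s > a_s < b_{s+1} = b_1 $$
with $a_j \in Q_i$ and $b_j \in Q_{i+1}$, for $0 \leq i < n$. Here $\pi_j$ contains $a_jb_j$, the chain $\bar\pi_j$ contains $a_jb_{j+1}$, these two chains coincide up to rank $i$, and the two monomials involve the same multiset of elements above rank $i$.
\end{itemize}
In fact, the tail exchanges alone form a Gr\"obner basis with respect to $\succ$.
\end{Theorem}

\begin{proof}
Both families lie in $I_\asc$. Tail exchanges of type (a) belong to (i), and those of type (b) belong to (ii). So it is enough to prove the last assertion, for which we use Lemma~\ref{lem:crit}.

Let $u - v \in I_\asc$ with $u \succ v$. The two monomials have the same degree. Let $\gamma$ be the first segment on which they differ, so that $u(\gamma) < v(\gamma)$. Since they agree on single elements, we can write $\gamma = a_1 \mu b_2$ with $a_1, b_2 \in Q$ and $\mu$ possibly empty. Call a segment $\delta$ \emph{heavy} if $u(\delta) > v(\delta)$. Every heavy segment comes after $\gamma$ in our list. We first find heavy segments $a_1\mu b_1, \ldots, a_s \mu b_s$ that fit a tail exchange.

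\smallskip
\emph{Case} (a): \emph{$\mu$ is nonempty.} The segment $a_1\mu$ is shorter than $\gamma$, so \eqref{eq:sum} gives
$$ \sum_b u(a_1\mu b) \,=\, \sum_b v(a_1 \mu b). $$
The term with $b=b_2$ is smaller on the left. Hence $a_1 \mu b_1$ is heavy for some $b_1 \neq b_2$. The same argument, applied to $\mu b_2$, shows that $a_2 \mu b_2$ is heavy for some $a_2 \neq a_1$. Put $s=2$.

\smallskip
\emph{Case} (b): \emph{$\mu$ is empty.} Let $a_1 \in Q_i$. Along each cover $e$ between $Q_i$ and $Q_{i+1}$ draw $|u(e)-v(e)|$ arrows, pointing down if $e$ is heavy and up otherwise. Since $u$ and $v$ agree on single elements, \eqref{eq:sum} says that as many arrows enter each element as leave it. So the arrows split into simple directed cycles: follow arrows until an element repeats, delete the resulting cycle, and start again. One of these cycles goes up along $\gamma$, say
$$ a_1 \to b_2 \to a_2 \to \cdots \to b_s \to a_s \to b_1 \to a_1 . $$
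Here $s \geq 2$, as no cover carries arrows in both directions. The downward steps $a_jb_j$ are heavy, and the upward steps give $a_j < b_{j+1}$.

\smallskip
In both cases $u(a_j\mu b_j)>0$, so we can choose a maximal chain $\pi_j \supseteq a_j \mu b_j$ such that $p_{\pi_j}$ divides $u$. These chains are distinct, because the $a_j$ are distinct and have the same rank. Hence $w = p_{\pi_1} \cdots p_{\pi_s}$ divides $u$. Let $w - \bar w$ be the tail exchange \eqref{eq:move} on these chains. It remains to see that $w \succ \bar w$.

Let $\delta$ be a segment no longer than $\gamma$. If $\delta$ does not occupy exactly the ranks of $\gamma$, then it ends below the rank of $b_2$ or starts above the rank of $a_1$. In that case $w(\delta) = \bar w(\delta)$, since the exchange preserves the pieces $\alpha_j\mu$ and permutes the pieces $\mu\beta_j$. On the ranks of $\gamma$, the exchange removes the segments $a_j \mu b_j$, which are heavy and so come after $\gamma$. It adds the segments $a_j\mu b_{j+1}$, one of which is $\gamma$. Therefore $w(\delta) \leq \bar w(\delta)$ for every $\delta$ before $\gamma$, and $w(\gamma) < \bar w(\gamma)$. This gives $w \succ \bar w$.
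\end{proof}

As in \cite{SW}, the shape of the leading monomials has an algebraic consequence.

\begin{Corollary}\label{cor:normal}
The ring $\KK[p]/I_\asc$ is normal and Cohen-Macaulay.
\end{Corollary}

\begin{proof}
Tail exchanges have squarefree leading monomials. A homogeneous toric ideal with a squarefree initial ideal has a normal quotient ring \cite[Proposition 13.15]{Stu}, and normal affine semigroup rings are Cohen-Macaulay \cite[Theorem 1]{Hoc}.
\end{proof}

\section{The Csisz\'ar Model}

The \emph{Csisz\'ar model} places its parameters on the cover relations of $Q$. Its ideal $I_\csi$ is the kernel of the map $p_\pi \mapsto \prod_e d_e$, where $e$ runs over the covers in $\pi$. In \cite[Theorem 4.3]{SW} a Gr\"obner basis of $I_\csi$ is deduced from the theory of decomposable graphical models. Related unimodular triangulations of flow cones were constructed by Danilov, Karzanov and Koshevoy \cite{DKK}. For us the result is Case (a) of the preceding proof.

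\begin{Theorem}
The quadrics obtained from two maximal chains by swapping their parts above a common element form a Gr\"obner basis of $I_\csi$ with respect to $\succ$. The tail exchanges of type {\rm (a)} already suffice.
\end{Theorem}

\begin{proof}
Such a swap preserves the multiset of covers, so these quadrics lie in $I_\csi$. They include the tail exchanges of type (a). Let $u - v \in I_\csi$ with $u \succ v$. Then $u$ and $v$ agree on covers and hence, by \eqref{eq:sum}, on single elements. So the proof of Theorem~\ref{thm:main} applies, and $\gamma$ has at least three elements. We are in Case (a), which gives a tail exchange of type (a) whose leading monomial divides $u$. Now apply Lemma~\ref{lem:crit}.
\end{proof}

In particular, $\KK[p]/I_\csi$ is normal and Cohen-Macaulay, by the argument for Corollary~\ref{cor:normal}.

\end{document}
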